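\documentclass[10pt]{article}
\usepackage{amsmath, amssymb, amsthm}

\newcommand{\mf}[1]{\mathfrak{#1}}
\newcommand{\p}{\mathfrak{p}}
\newcommand{\q}{\mathfrak{q}}
\DeclareMathOperator{\depth}{depth}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\Ass}{Ass}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\Coker}{Coker}
\DeclareMathOperator{\Image}{Im}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem*{cor}{Corollary}
\theoremstyle{definition}
\newtheorem*{remark}{Remark}

\title{A short proof of Bruns's theorem\\ on ideals generated by three elements}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\section{Introduction}

Burch [6] and Kohn [10] discovered that three generators already suffice for
an ideal to attain any homological dimension attained by a torsionless module.
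Buchsbaum and Eisenbud [5] conjectured that even the resolution of such an
ideal can be prescribed, apart from its first terms. Bruns [3, Theorem 3]
settled the conjecture in the following stronger form. If
\[
0\to F_n\to\dots\to F_{m+1}\xrightarrow{f_{m+1}}F_m\to M\to 0
\]
is a projective resolution of an $m$-torsionless module, with $F_m$ free and
$\Image f_{m+1}$ of rank $r$, then for a suitable $c\colon F_m\to R^{r+m}$
there is an exact sequence
\[
0\to F_n\to\dots\to F_{m+1}\xrightarrow{c f_{m+1}}R^{r+m}\to R^{2m-1}
\to\dots\to R^3\to R.
\]
We give a simpler proof of this result, over an arbitrary commutative
Noetherian ring (Theorem 3).

The proofs known to us, in [3] and in the book of Evans and Griffith [8], rest
on the theory of basic elements of Eisenbud and Evans [7]. Bruns finds one
basic element of $M$ by an induction that shortens a list of generators, using
[7, Lemma 3] at each step to keep the remaining ones sufficiently basic. A
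second induction divides out such elements until the rank is $m$, and a theorem
of Auslander and Bridger [1, Theorem 4.25] shows that each quotient is again
$m$-torsionless. A third induction, on $m$, produces the complex.

That method constructs the kernel of $c$. We construct its coordinates instead,
one linear form at a time (Theorem 1). Adjoining a coordinate cannot lower the
rank of a map at any prime, so all we ask of each new form is that it not
vanish on finitely many given vectors. This one short argument replaces the
first two inductions and the lemma from [7]. An induction on $m$ then yields
the complex directly (Theorem 2), without the theorem of Auslander and Bridger
and without a case distinction on the rank of $F_m$. Bruns's reduction of ranks
[3, Theorem 2] comes out as a corollary. His existence theorem for basic
elements [3, Theorem 1] is neither used nor reproved.

The ingredients have precedents. Adjoining one element at a time, with
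attention to finitely many primes, is the method by which Forster [9] and Swan
[11] bound the number of generators of a module, and our avoidance argument is
theirs. The use of depth in place of dimension, with finiteness coming from the
associated primes of a regular sequence, is due to Bruns [3, Section 2].
Mapping a module to a free module by generators of its dual is a standard
device [1, 8]. Our contribution is to apply Forster's method to the linear
forms on $F_m$, which makes the passage through basic elements unnecessary.

Throughout, $R$ is commutative and Noetherian, and modules are finitely
generated. We write $N^*=\Hom_R(N,R)$, and $\kappa(\p)$ for the residue field
of $R_\p$. A module has rank $r$ if it becomes free of rank $r$ over the total
quotient ring. As in [3], $\mf{C}_m$ is the set of primes $\p$ with
$\depth R_\p\le m$. The zero module has depth $\infty$. Besides the elementary
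properties of associated primes, the proof uses three textbook facts
[4, 1.2.10, 1.2.9 and 1.3.3]:
\begin{enumerate}
\item[(A)] A proper ideal $\mf{a}$ contains an $R$-regular sequence
$x_1,\dots,x_t$ of length $t=\min\{\depth R_\p\mid \p\supset\mf{a}\}$, and
$\depth R_\p/(x_1,\dots,x_t)R_\p=\depth R_\p-t$ for all $\p\supset\mf{a}$.
\item[(B)] If $0\to U\to V\to W\to0$ is exact over a local ring, then
\[
\depth U\ge\min(\depth V,\depth W+1),\qquad
\depth W\ge\min(\depth V,\depth U-1).
\]
\item[(C)] Over a local ring, a module of finite homological dimension whose
depth is at least that of the ring is free (Auslander--Buchsbaum).
\end{enumerate}

A module $M$ is an \emph{$m$-th syzygy} if there is an exact sequence
$0\to M\to G_1\to\dots\to G_m$ with all $G_i$ free. Repeated use of (B) then
gives
\begin{equation}\label{syz}
\depth M_\p\ge\min(m,\depth R_\p)\qquad\text{for all primes }\p .
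\end{equation}
One calls $M$ \emph{$m$-torsionless} if $\Ext^i_R(D,R)=0$ for $1\le i\le m$,
where $P_1\to P_0\to M\to0$ is a free presentation and
$D=\Coker(P_0^*\to P_1^*)$. Such a module is an $m$-th syzygy. Indeed, if
$Q_\bullet$ is a free resolution of $M^*$, then
$\dots\to Q_0\to P_0^*\to P_1^*$ resolves $D$, and the vanishing says that
$P_1\to P_0\to Q_0^*\to\dots\to Q_{m-1}^*$ is exact.

Finally, for a homomorphism $f\colon N\to F$ into a free module, $\rk_\p f$
denotes the rank of $f\otimes\kappa(\p)$. By a \emph{matrix of $f$} we mean one
whose columns are the images of a system of generators of $N$. Thus
$\rk_\p f<j$ exactly when $\p$ contains all minors of size $j$ of this matrix.

\section{On the choice of linear forms}

This section contains the only general position argument in the proof. It shows
that $r+m$ coordinates are enough to retain rank $r$ on all of $\mf{C}_m$.

\begin{thm}
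Let $r,m\ge0$, and let $f\colon N\to F$ be a homomorphism into a free module
with $\rk_\p f\ge r$ for all $\p\in\mf{C}_m$. Then there is a homomorphism
$c\colon F\to R^{r+m}$ with $\rk_\p(cf)\ge r$ for all $\p\in\mf{C}_m$.
\end{thm}

\begin{proof}
We choose $\lambda_1,\lambda_2,\ldots\in F^*$ in turn so that
$c_k=(\lambda_1,\dots,\lambda_k)\colon F\to R^k$ satisfies
\begin{equation}\label{inv}
\rk_\p(c_kf)\ge\min(r,\;k-\depth R_\p)\qquad\text{for all }\p\in\mf{C}_m .
\end{equation}
This is trivial for $k=0$, and for $k=r+m$ it is the assertion. Suppose that
$c_k$ has been found, and put
\[
E=\{\p\in\mf{C}_m\mid \rk_\p(c_kf)=k-\depth R_\p<r\}.
\]
Outside $E$ the rank of $c_kf$ already meets the bound required for $k+1$. So
we need only a form $\lambda_{k+1}$ that raises the rank at each prime of $E$.

\emph{The set $E$ is finite.} Let $t\le m$ be a value taken by $\depth R_\p$ on
$E$, so that $0\le k-t<r$. Let $\mf{a}$ be the ideal of minors of size $k-t+1$
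of a matrix of $c_kf$. Every $\p\in E$ with $\depth R_\p=t$ contains $\mf{a}$.
No prime $\q$ with $\depth R_\q<t$ does, since $\rk_\q(c_kf)\ge k-t+1$ by
\eqref{inv}. By (A), $\mf{a}$ contains a regular sequence $x_1,\dots,x_t$, and
every $\p\in E$ with $\depth R_\p=t$ lies in the finite set
$\Ass R/(x_1,\dots,x_t)$.

\emph{The choice of $\lambda_{k+1}$.} List $E$ as $\p_1,\dots,\p_s$, larger
primes first, so that $\p_j\not\subset\p_i$ for $j<i$. Since
$\rk_{\p_i}(c_kf)<r\le\rk_{\p_i}f$, the image of $f\otimes\kappa(\p_i)$
contains a vector $v_i\ne0$ with $c_k(v_i)=0$. Adjoining a form $\lambda$
raises the rank at $\p_i$ provided that $\lambda(v_i)\neq0$ in $\kappa(\p_i)$.
Start with any $\lambda\in F^*$ and treat $i=1,\dots,s$ in order. If
$\lambda(v_i)=0$, take a coordinate function $\varepsilon$ of $F$ with
$\varepsilon(v_i)\ne0$ and an element $a\in\p_1\cdots\p_{i-1}$ outside $\p_i$
(with $a=1$ if $i=1$), and replace $\lambda$ by $\lambda+a\varepsilon$. The
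value on $v_i$ becomes nonzero, and the values on $v_1,\dots,v_{i-1}$ do not
change. The form obtained at the end serves as $\lambda_{k+1}$.
\end{proof}

\section{The embedding of modules in free modules of small rank}

We now impose conditions on $N$ that make $cf$ injective and that pass to its
cokernel, with $(m,m-1)$ in place of $(r,m)$. This accounts for the ranks
$2m-1,2m-3,\dots,1$.

\begin{thm}
Let $r,m\ge0$, and let $f\colon N\to F$ be a homomorphism into a free module
such that
\begin{enumerate}
\item[\textup{(a)}] $N_\p\cong R_\p^r$ and $\rk_\p f=r$ for all
$\p\in\mf{C}_m$;
\item[\textup{(b)}] $\depth N_\p>m$ for all primes $\p\notin\mf{C}_m$.
\end{enumerate}
Then, for any $c$ as in Theorem 1, there is an exact sequence
\[
0\to N\xrightarrow{cf}R^{r+m}\to R^{2m-1}\to R^{2m-3}\to\dots\to R^3\to R,
\]
in which $m$ free modules follow $R^{r+m}$.
\end{thm}

\begin{proof}
Put $N'=\Coker(cf)$. For $\p\in\mf{C}_m$ the map
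$(cf)_\p\colon R_\p^r\to R_\p^{r+m}$ has an invertible minor of size $r$. Hence
it is split injective, and $N'_\p\cong R_\p^m$. In particular, $\Ker(cf)$ has
no associated prime in $\mf{C}_m$. Being a submodule of $N$, it has none
outside $\mf{C}_m$ either, by (b). Therefore
\begin{equation}\label{ses}
0\to N\xrightarrow{cf}R^{r+m}\to N'\to0
\end{equation}
is exact. This settles the case $m=0$, and we continue by induction on $m$.

Let $m\ge1$, and let $f'\colon N'\to R^w$ be a map whose coordinates generate
$(N')^*$. For $\p\in\mf{C}_m$ they also generate the dual of the free module
$N'_\p$, so $f'_\p$ has a left inverse and $\rk_\p f'=m$. Moreover,
$\depth N'_\p\ge m$ for all $\p\notin\mf{C}_{m-1}$. If $\depth R_\p=m$ this
holds because $N'_\p$ is free, and if $\depth R_\p>m$ it follows from (b), (B)
and \eqref{ses}. Thus $f'$ satisfies (a) and (b) with $(m,m-1)$ in place of
$(r,m)$. Theorem 1 and the induction hypothesis give an exact sequence
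\[
0\to N'\to R^{2m-1}\to R^{2m-3}\to\dots\to R,
\]
which we splice with \eqref{ses}.
\end{proof}

\section{On the continuation of projective resolutions}

To obtain Bruns's theorem it remains to check (a) and (b) for the image of
$f_{m+1}$.

\begin{thm}[Bruns]
Let $n>m\ge1$, and let $M$ be a module that has a rank and is $m$-torsionless,
or merely an $m$-th syzygy. Consider a projective resolution
\[
0\to F_n\xrightarrow{f_n}\dots\xrightarrow{f_{m+2}}F_{m+1}
\xrightarrow{f_{m+1}}F_m\to M\to0
\]
with $F_m$ free, and let $r$ be the rank of $\Image f_{m+1}$. Then there are
homomorphisms $c\colon F_m\to R^{r+m}$, $f_m\colon R^{r+m}\to R^{2m-1}$ and
$f_j\colon R^{2j+1}\to R^{2j-1}$ for $1\le j<m$ that make the following
sequence exact:
\[
0\to F_n\xrightarrow{f_n}\dots\xrightarrow{f_{m+2}}F_{m+1}
\xrightarrow{cf_{m+1}}R^{r+m}\xrightarrow{f_m}R^{2m-1}\to\dots
\xrightarrow{f_2}R^3\xrightarrow{f_1}R .
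\]
\end{thm}

\begin{proof}
Let $f$ be the inclusion of $N=\Image f_{m+1}$ in $F_m$. As $N$ is an
$(m+1)$-th syzygy, \eqref{syz} gives (b). For $\p\in\mf{C}_m$ the module $M_\p$
is free by \eqref{syz} and (C), so $N_\p$ is a free direct summand of
$(F_m)_\p$. Its rank is $r$, as one sees by localizing at a minimal prime
inside $\p$. This gives (a).

Theorems 1 and 2 now provide $c$ and $f_m,\dots,f_1$. Since $c$ is injective on
$N$, we have $\Ker(cf_{m+1})=\Ker f_{m+1}$, while
$\Image(cf_{m+1})=c(N)=\Ker f_m$.
\end{proof}

\begin{remark}\leavevmode
\begin{enumerate}
\item The finiteness of the resolution served only to apply (C) at the primes
of $\mf{C}_m$. The same proof therefore covers infinite resolutions when $R_\p$
is regular for all $\p\in\mf{C}_m$, as in [3, Remark 1 to Theorem 3].

\item The appearance of Forster's method is natural, because Theorem 3 contains
his bound for projective modules. Let $\dim R\le m$ with $m\ge1$, and let $P$
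be projective of rank $r$. Applied to a split sequence $0\to P\to F\to M\to0$
with $F$ free, the theorem embeds $P$ in $R^{r+m}$ with an $m$-th syzygy as
cokernel. This cokernel is projective by \eqref{syz} and (C), so $P$ is
generated by $r+m$ elements.

\item If $F$ has a basis $e_1,\dots,e_u$ with $u\ge r+m$, then in Theorem 1 we
can make $c$ map $Re_1+\dots+Re_{r+m}$ isomorphically onto $R^{r+m}$. Let
$\varepsilon_1,\dots,\varepsilon_u$ be the dual basis. It suffices to keep each
$\lambda_j$ in $\varepsilon_j+\sum_{l>j}R\varepsilon_l$, so we begin the
construction of $\lambda_{k+1}$ with $\lambda=\varepsilon_{k+1}$. At each
stage, $\lambda_1,\dots,\lambda_k,\lambda,\varepsilon_{k+2},\dots,\varepsilon_u$
is a basis of $F^*$. If $\lambda(v_i)=0$, its first $k+1$ members vanish on
$v_i\neq0$, and so the correcting coordinate $\varepsilon$ can be taken among
$\varepsilon_{k+2},\dots,\varepsilon_u$.
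\end{enumerate}
\end{remark}

The last remark recovers the reduction of ranks [3, Theorem 2], and with it
Bruns's generalization of a theorem of Bourbaki [2, \S4, Th\'eor\`eme 6]. We
state it for $m$-th syzygies, which under either of its hypotheses are the same
as $m$-torsionless modules (see [3, Section 1]).

\begin{cor}
Let $M$ be an $m$-th syzygy of rank $\rho\ge m$. Assume that $M$ has finite
homological dimension or that $R_\p$ is regular for all $\p\in\mf{C}_m$. Let
$g\colon F\to M$ be an epimorphism, where $F$ is free with basis
$e_1,\dots,e_u$. Then $Re_1+\dots+Re_{u-\rho+m}$ has a free complement $G$ in
$F$ such that $G\cap\Ker g=0$ and $M/g(G)$ is an $m$-th syzygy of rank $m$.
\end{cor}

\begin{proof}
As in the proof of Theorem 3, the inclusion of $N=\Ker g$ in $F$ satisfies (a)
and (b), with $r=u-\rho$. Choose $c$ as in Remark 3. Then $G=\Ker c$ is a
complement of $Re_1+\dots+Re_{r+m}$, and hence is free. By Theorem 2 we have
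$G\cap N=0$, and $M/g(G)\cong R^{r+m}/c(N)$ is an $m$-th syzygy of rank $m$.
\end{proof}

\end{document}
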